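\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cata}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Allegorical Confluence Without Substitutivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Gavazzo's allegorical theory of
rewriting: full reduction in an orthogonal expression system has the diamond
property. The proof consists of two structural inductions on the identity
relation. It needs no substitutivity of full reduction, no Howe extension,
no hylomorphism theorem, and no continuity argument. It holds in the
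generality of the original theorem and drops two of its standing assumptions.
The same method proves the relational parallel moves theorem without its
nesting hypothesis.
\end{abstract}

\begin{IEEEkeywords}
Confluence, Orthogonality, Allegories, Structural Induction
\end{IEEEkeywords}

\section{Introduction}

A symbolic calculation can usually be continued in several ways, and
confluence guarantees that any two continuations can be brought together
again. Since Tait and Martin-L\"of, the usual way to establish it has been to
prove the diamond property for a relation that contracts many redexes at
once~\cite{Barendregt}. Gavazzo~\cite{Gav23} carried out this argument
relationally, for finitary syntax in an arbitrary Grothendieck topos. His main
theorem~\cite[Thm.~7]{Gav23} states that \emph{full reduction in an orthogonal
expression system has the diamond property}.\footnote{Numbered references
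to~\cite{Gav23} follow its arXiv version of May 2023.}

His proof has three stages. Full reduction is first identified, through the
hylomorphism theorem, with a Howe extension~\cite{Howe}. It is then shown to be
substitutive, which yields an inequality called the \emph{nesting property}.
Finally, the diamond property is obtained by $\omega$-continuous fixed point
induction, with separate cases for variables. How much of this does the theorem
need?

\subsection{Contribution}

We remove the first two stages and reduce the third to one calculation. Two
observations make this possible.
\begin{enumerate}
\item The nesting property holds for \emph{every} compatible relation,
  whatever the rules are. Substitutivity is therefore unnecessary.
\item If the induction is on the source of a peak, both sides of the peak can
  be unfolded together. All one needs to know about full reduction is then its
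  defining equation, and variables need no case of their own.
\end{enumerate}
The whole proof consists of Lemmas~\ref{lem:induction} and~\ref{lem:coherence}
and the calculation in Theorem~\ref{thm:full}. It does not use the assumptions
of~\cite{Gav23} that variables are disjoint from operations and that no
left-hand side is a variable. The same two lemmas give the other confluence
result of that paper, the parallel moves theorem, with one hypothesis fewer
(Theorem~\ref{thm:parallel}).

\subsection{Related Work}

The framework and both theorems come from~\cite{Gav23}, which builds on the
calculus of term relations of Lassen~\cite{Lassen} and Levy~\cite{Levy}. The
induction that opens our Lemma~\ref{lem:coherence} appears
in~\cite[Lemma~2]{Gav23} for parallel reduction. What we add is that it
already implies nesting, for parallel and full reduction alike. Our induction
principle is a standard form of fixed point fusion~\cite{Backhouse}, and
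unfolding a relation and its converse together is the idea behind the
hylomorphism theorem~\cite{BdM}.

On concrete syntax, deriving the diamond property from a \emph{coherence}
condition on root steps goes back to Aczel~\cite{Aczel}; see also van
Raamsdonk~\cite{vR} and Mayr and Nipkow~\cite{MN}. Our final calculation is a
pointfree form of that argument. Other short concrete proofs use a development
function, through Takahashi's triangle property~\cite{Takahashi} or the
Z-property~\cite{NvOS}; see~\cite{NM} for a recent use of the former. The
Z-property yields confluence rather than the diamond property of full
reduction. The triangle property can fail under the hypotheses of Gavazzo's
theorem (Example~\ref{ex:triangle}).

Gavazzo has since announced an algebraic proof of confluence in \emph{Term
Relation Algebras}~\cite{Gav26}. We have had access only to the abstract of
that paper. Our step-by-step comparison is therefore with~\cite{Gav23}, and we
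cannot exclude that some of our shortcuts also occur in~\cite{Gav26}.

\section{Prologue: The Right-Hand Side Does Not Move}

We first describe the idea on first-order terms. Nothing later depends on this
section.

Write $\Rrightarrow$ for full reduction. A step $t\Rrightarrow s$ reduces the
arguments of $t$ and then contracts at the root, or declines to. Suppose that
one side of a peak contracts a redex at the root while the other only reduces
its arguments. Orthogonality says that the two results have the forms $m\theta$
and $\ell\theta'$, where $\ell\mapsto m$ is a rule and
$\theta\Rrightarrow\theta'$ pointwise. The second result contracts to
$m\theta'$, so the peak closes as soon as
\[
m\theta\Rrightarrow m\theta'.
\]
Substitutivity would give $m\theta\Rrightarrow m'\theta'$ for every
$m\Rrightarrow m'$. Here, however, $m$ is the same on both sides. The required
step follows by induction on $m$, for any relation closed under the term
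constructors.

Now take an arbitrary peak, and argue by induction on its source. The induction
hypothesis joins the two reductions of the arguments at some term $w$. By the
previous paragraph, a root contraction on either side can be postponed until
$w$ is reached. The peak then closes at $w$ if neither side contracted, and at
the unique contractum of $w$ otherwise.

\section{Mathematical Preliminaries}

We work in the setting of~\cite{Gav23}. Thus $\mathcal A$ is a locally complete
power allegory, such as the allegory of relations of a Grothendieck
topos~\cite{FS}. We write $x;y$ for composition in diagrammatic order, $\Delta$
for identities, and $x^\circ$ for converse. Hom-sets are complete lattices,
composition and converse preserve joins, and $(x;y)^\circ=y^\circ;x^\circ$.
Composition binds more tightly than $\vee$. A \emph{map} is a relation $f$ that
is entire ($\Delta\le f;f^\circ$) and simple ($f^\circ;f\le\Delta$).

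\subsection{Syntax}

Fix an object $V$ of variables and a finitary relator $\Sigma$ on $\mathcal A$,
a \emph{relator} being a monotone functor that preserves converse. The object
$T$ of terms is the carrier of the initial algebra
$\xi=[\eta,\sigma]\colon V+\Sigma T\to T$. A \emph{term relation} is a relation
$T\to T$. For a term relation $x$, put
\[
I_\eta=\eta^\circ;\eta,\qquad
\widetilde x=\sigma^\circ;\Sigma x;\sigma,\qquad
\widehat x=\xi^\circ;(\Delta_V+\Sigma x);\xi=I_\eta\vee\widetilde x .
\]
The \emph{compatible refinement} $\widehat x$ relates terms with the same
outermost construct and $x$-related arguments. Since $\eta$ is a map,
$I_\eta\le\Delta$. By Lambek's lemma~\cite{Lambek}, $\xi$ is an isomorphism,
with inverse $\xi^\circ$. Compatible refinement is thus a relator conjugated by
an isomorphism, so it is monotone and satisfies
\begin{equation}\label{eq:hat}
\widehat\Delta=\Delta,\qquad
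\widehat{x;y}=\widehat x;\widehat y,\qquad
\widehat{x^\circ}=\widehat x^{\,\circ}.
\end{equation}

The Eilenberg--Wright lemma~\cite{EW,BdM}, on which the definition of full
reduction rests, says that $\xi$ is initial among relational algebras too. In
particular, for each relation $u\colon V+\Sigma T\to T$ there is exactly one
relation $\cata u$ with $\xi;\cata u=(\Delta_V+\Sigma\cata u);u$. Taking
$u=\xi;y$ and composing with $\xi^\circ$, this reads:
\begin{equation}\label{eq:cata}
\cata{\xi;y}\text{ is the only solution of }x=\widehat x;y .
\end{equation}
For $y=\Delta$, it follows that $\Delta$ is the only fixed point of compatible
refinement. Call $c$ \emph{compatible} if $\widehat c\le c$. By the
Knaster--Tarski theorem, the least fixed point lies below every such $c$, so
\begin{equation}\label{eq:refl}
\widehat c\le c\quad\Longrightarrow\quad\Delta\le c .
\end{equation}

\subsection{Substitution}

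On concrete syntax, $x[y]$ relates $t\theta$ to $s\theta'$ whenever $x$ relates
$t$ to $s$ and $y$ relates $\theta$ to $\theta'$ pointwise.
In~\cite[Remark~4]{Gav23}, the algebraic laws of this operator are taken as its
definition. We need only the following ones.
\begin{itemize}
\item[(S1)] $x\mapsto x[y]$ preserves joins.
\item[(S2)] $\widehat x[y]\le\widehat{x[y]}\vee y$, whenever $\Delta\le y$.
\item[(S3)] $x[y]\le\Delta[y];x[\Delta]$ and
  $x^\circ[\Delta]=x[\Delta]^\circ$.
\end{itemize}
In~\cite{Gav23}, (S1) is the existence of a right adjoint to $-[y]$, (S2) is
stated for all $y$, and (S3) is an instance of substitution being a birelator,
since $x[y]=(\Delta;x)[y;\Delta]$. These laws do not mention rewriting. The
Appendix derives them from the recursive definition of substitution.

\subsection{Reductions}

An \emph{expression system} $(\Sigma,V,a)$ adds a term relation $a$, the rules.
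We fix one and put
\[
r=a[\Delta],\qquad e=\Delta\vee r .
\]
Thus $r$ contracts a redex at the root, and $e$ does so optionally.

\begin{definition}
\emph{Parallel reduction} $P$ is the least solution of $x=\widehat x\vee r$.
\emph{Full reduction} is $F=\cata{\xi;e}$.
\end{definition}

The relation $F$ is $a^{\mathbf{SF}}$ of~\cite{Gav23}. The relation $P$ is
$a^{\mathbf{SP}}$, in the inductive form used in the confluence proof there.

\begin{definition}
The system is \emph{orthogonal for} a term relation $c$ if
\[
\text{(O1)}\quad r^\circ;r\le\Delta,
\qquad\qquad
\text{(O2)}\quad r^\circ;\widetilde c\le a^\circ[c].
\]
\end{definition}

Orthogonality in~\cite[Thm.~6]{Gav23} is orthogonality for $P$, and
in~\cite[Thm.~7]{Gav23} it is orthogonality for $F$.

\section{Induction and Coherence}

A relation $p\le\Delta$ can be read as a property of terms, and $\widehat p$ as
the property that all immediate subterms satisfy $p$. Structural induction then
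takes the following form.

\begin{lemma}[Induction]\label{lem:induction}
Let $\phi$ be a join-preserving function on term relations, and let $c$ be a
term relation. If $\phi(p)\le c$ implies $\phi(\widehat p)\le c$ for all
$p\le\Delta$, then $\phi(\Delta)\le c$.
\end{lemma}

\begin{proof}
Let $p$ be the join of all $q\le\Delta$ with $\phi(q)\le c$. Then $p\le\Delta$
and $\phi(p)\le c$. Hence $\widehat p\le\Delta$ and $\phi(\widehat p)\le c$,
so $\widehat p\le p$. By~\eqref{eq:refl}, $p=\Delta$.
\end{proof}

Our first use of it shows that a root contraction can be postponed past a
reduction of the arguments.

\begin{lemma}[Coherence]\label{lem:coherence}
Every compatible relation $c$ has the \emph{nesting property}
$a^\circ[c]\le c;r^\circ$. If $c$ also satisfies \textup{(O2)}, then
\[
r^\circ;\widehat c\le c;r^\circ .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:refl}, $\Delta\le c$. If $p[c]\le c$, then (S2) gives
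\[
\widehat p\,[c]\le\widehat{p[c]}\vee c\le\widehat c\vee c=c .
\]
So $\Delta[c]\le c$, by (S1) and Lemma~\ref{lem:induction}. Now (S3) gives
$a^\circ[c]\le\Delta[c];r^\circ\le c;r^\circ$. Finally, under (O2) and since
$I_\eta\le\Delta\le c$,
\[
r^\circ;\widehat c
=r^\circ;I_\eta\vee r^\circ;\widetilde c
\le r^\circ\vee a^\circ[c]
\le c;r^\circ .\qedhere
\]
\end{proof}

\section{Parallel Reduction}

The following is~\cite[Thm.~6]{Gav23} without the nesting hypothesis. It is
not needed for the main theorem.

\begin{theorem}[Parallel Moves]\label{thm:parallel}
If the system is orthogonal for $P$, then $P^\circ;P\le P;P^\circ$.
\end{theorem}

\begin{proof}
Since $P=\widehat P\vee r$, the relation $P$ contains $r$ and is compatible,
hence reflexive. By Lemma~\ref{lem:coherence} and (O1),
\[
r^\circ;P=r^\circ;\widehat P\vee r^\circ;r\le P;r^\circ\vee\Delta\le P;P^\circ .
\]
Taking converses, $P^\circ;r\le P;P^\circ$. We apply Lemma~\ref{lem:induction}
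to $\phi(p)=P^\circ;p;P$. If $p\le\Delta$ and $P^\circ;p;P\le P;P^\circ$, then
$\widehat p\le\Delta$, and by~\eqref{eq:hat}
\[
P^\circ;\widehat p;P
\le\widehat{P^\circ;p;P}\vee r^\circ;P\vee P^\circ;r
\le\widehat P;\widehat P^\circ\vee P;P^\circ
=P;P^\circ .\qedhere
\]
\end{proof}

\section{Full Reduction}

We come to the main theorem, \cite[Thm.~7]{Gav23}.

\begin{theorem}[Tait--Martin-L\"of]\label{thm:full}
If the system is orthogonal for $F$, then $F^\circ;F\le F;F^\circ$.
\end{theorem}

\begin{proof}
By~\eqref{eq:cata}, $F=\widehat F;e$. Hence $\widehat F\le F$ and
$\widehat F;r\le F$. In particular $F$ is compatible, so
Lemma~\ref{lem:coherence} gives
\begin{equation}\label{eq:root}
e^\circ;\widehat F\le\widehat F\vee F;r^\circ .
\end{equation}
We apply Lemma~\ref{lem:induction} to $\phi(p)=F^\circ;p;F$. If
$F^\circ;p;F\le F;F^\circ$, then
\begin{align*}
F^\circ;\widehat p;F
&=e^\circ;\widehat{F^\circ;p;F};e
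  &&\text{by $F=\widehat F;e$ and \eqref{eq:hat}}\\
&\le(e^\circ;\widehat F);(e^\circ;\widehat F)^\circ
  &&\text{by the hypothesis and \eqref{eq:hat}}\\
&\le(\widehat F\vee F;r^\circ);(\widehat F^\circ\vee r;F^\circ)
  &&\text{by \eqref{eq:root}}\\
&=\widehat F;\widehat F^\circ\vee(\widehat F;r);F^\circ
  \vee F;(\widehat F;r)^\circ\vee F;(r^\circ;r);F^\circ\\
&\le F;F^\circ
  &&\text{by $\widehat F\le F$, $\widehat F;r\le F$, (O1).}\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:compare}
The four summands above correspond to the four inequalities that end the proof
in~\cite{Gav23}. What has disappeared is the route leading to them:
\begin{itemize}
\item the hylomorphism theorem and the two continuous induction principles
  (Thm.~5 and Props.~5 and~6 there);
\item the passage to the Howe extension and its reformulation (Lemmas~7 and~8
  and Prop.~15);
\item substitutivity and the derivation of nesting from it (Prop.~16, Lemma~6
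  and Cor.~1);
\item the separate variable cases, together with the assumptions
  $\eta;\sigma^\circ=\bot$ and $I_\eta;a=\bot$.
\end{itemize}
Substitutivity enters that proof in Lemma~6, where the factor $\Delta[F]$ is in
effect enlarged to $F[F]$. Our Lemma~\ref{lem:coherence} bounds $\Delta[F]$
directly.
\end{remark}

\section{Triangles and Binders: Two Examples}

We close with two questions that the proof may raise. The first is whether
Takahashi's method would be shorter still. It asks for an entire relation $D$,
usually the complete development function, with $F^\circ;D\le F$. The diamond
property then follows from
$F^\circ;F\le F^\circ;D;D^\circ;F\le F;F^\circ$. To develop a term, however,
one must decide whether it is a redex, and in a topos this may be impossible.

\begin{example}[No triangle]\label{ex:triangle}
Work in the topos of functions $X_0\to X_1$. Take $V=1$ and $\Sigma X=1+1$, so
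that at both stages $T$ consists of one variable and two constants
$\mathsf k,\mathsf l$. A term relation $x$ is a pair $x_0\subseteq x_1$ of
ordinary relations, and $\widetilde x\le\widehat x=\Delta$. Let
$a_0=\emptyset$ and $a_1=\{(\mathsf k,\mathsf l)\}$. Substitution fixes
constants, so $r=a$, $F=\Delta\vee a$ and $a^\circ[F]=a^\circ$. The system is
therefore orthogonal for $F$.

Suppose that $D$ is entire and $F^\circ;D\le F$. Then $D\le F$, since $F$ is
reflexive. As $F_0$ is the identity, $(\mathsf k,\mathsf k)\in D_0\subseteq D_1$.
Together with $(\mathsf k,\mathsf l)\in F_1$, this gives
$(\mathsf l,\mathsf k)\in F_1$, which is false.
\end{example}

The second question concerns the $\lambda$-calculus. There the usual proofs do
need substitutivity, and parallel reduction lacks the diamond property.
In~\cite{Gav23}, this lack is attributed to a failure of nesting. By
Lemma~\ref{lem:coherence}, nesting cannot fail. Indeed, both ends of the step
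questioned there are instances of the one term $t[s/x]$. The hypothesis that
fails is (O2).

\begin{example}[$\beta$-reduction]\label{ex:beta}
Let $a=\beta$, with $x[y]$ given by capture-avoiding substitution, and let
$I=\lambda y.y$. The term $(\lambda x.(Ix)x)z$ contracts to $(Iz)z$, and both
$\widetilde P$ and $\widetilde F$ relate it to $(\lambda x.xx)z$. Condition
(O2) would require a redex $(\lambda x.u)v$ and substitutions $\theta,\theta'$
with
\[
((\lambda x.u)v)\theta'=(\lambda x.xx)z,\qquad (u[v/x])\theta=(Iz)z .
\]
Since $\theta'$ cannot introduce the bound variable $x$, the first equation
forces $u=xx$. The second then reads $(v\theta)(v\theta)=(Iz)z$, which is
impossible.
\end{example}

This limits the hypothesis of the original theorem and of ours equally. Note,
however, that the proof of Theorem~\ref{thm:full} uses (O2) only to obtain
$r^\circ;\widehat F\le F;r^\circ$. It therefore applies to every simple $r$
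satisfying this inequality. For $\beta$, the inequality is Aczel's coherence
property, whose proof uses the classical substitution lemma~\cite{Aczel,vR}.

\section{Conclusion}

Both confluence theorems of the allegorical theory follow from structural
induction and the fact that a compatible relation $c$ contains $\Delta[c]$.
The proofs use only joins, composition, converse, the laws of compatible
refinement and substitution, and the fixed point equations of $P$ and $F$.
Finitarity of $\Sigma$ serves only to ensure that the object of terms exists.

\appendix[The Laws of Substitution]

We check (S1)--(S3) for the operator
\[
x[y]=\varsigma^\circ;(x\times y^V);\varsigma
\]
induced by a substitution map $\varsigma\colon T\times T^V\to T$. Here
$y^V=(h^V)^\circ;k^V$ for a tabulation $y=h^\circ;k$, so that
$\Delta^V=\Delta$.

Law (S1) holds because
$x\times z=(\pi_1;x;\pi_1^\circ)\wedge(\pi_2;z;\pi_2^\circ)$, and composition
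and binary meets distribute over joins. The equation in (S3) follows by taking
converses. For the inequality, insert $\Delta\le\varsigma;\varsigma^\circ$
between the two factors of $x\times y^V=(\Delta\times y^V);(x\times\Delta)$.

For (S2), we use that $\varsigma$ is defined by structural recursion:
\[
(\eta\times\Delta);\varsigma=\ev,\qquad
(\sigma\times\Delta);\varsigma=\varpi;\Sigma\varsigma;\sigma .
\]
Here $\ev$ is evaluation, and the strength
$\varpi\colon\Sigma X\times Z^V\to\Sigma(X\times Z^V)$ is natural in $X$ and in
pointed objects $V\to Z$, with $T$ pointed by $\eta$. Tabulate $x=f^\circ;g$
and $y=h^\circ;k$. Since $y$ is reflexive, its tabulation is pointed, and $h$
and $k$ preserve points. As $\ev$ and $\varpi$ are natural and simple,
\begin{align*}
\ev^\circ;(\Delta_V\times y^V);\ev
 &=h^\circ;\ev^\circ;\ev;k\le y,\\
\varpi^\circ;(\Sigma x\times y^V);\varpi
 &=\Sigma(f\times h^V)^\circ;\varpi^\circ;\varpi;\Sigma(g\times k^V)
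  \le\Sigma(x\times y^V).
\end{align*}
The recursion equations now give
\begin{align*}
I_\eta[y]&=\ev^\circ;(\Delta_V\times y^V);\ev\le y,\\
\widetilde x[y]
 &=\sigma^\circ;\Sigma\varsigma^\circ;\varpi^\circ;(\Sigma x\times y^V);
   \varpi;\Sigma\varsigma;\sigma
  \le\sigma^\circ;\Sigma(x[y]);\sigma=\widetilde{x[y]} .
\end{align*}
Joining these two inequalities and using (S1) yields (S2).

\begin{thebibliography}{99}

\bibitem{Barendregt}
H.~Barendregt, \emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, 1984.

\bibitem{Gav23}
F.~Gavazzo, ``Allegories of symbolic manipulations,'' in \emph{Proc.\ LICS},
2023.

\bibitem{Howe}
D.~Howe, ``Proving congruence of bisimulation in functional programming
languages,'' \emph{Inf.\ Comput.}, vol.~124, 1996.

\bibitem{Lassen}
S.~B.~Lassen, ``Relational reasoning about functions and nondeterminism,''
Ph.D. thesis, University of Aarhus, 1998.

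\bibitem{Levy}
P.~B.~Levy, ``Infinitary Howe's method,'' \emph{Electron.\ Notes Theor.\
Comput.\ Sci.}, vol.~164, 2006.

\bibitem{Backhouse}
R.~Backhouse, ``Galois connections and fixed point calculus,'' in
\emph{Algebraic and Coalgebraic Methods in the Mathematics of Program
Construction}, LNCS 2297, 2002.

\bibitem{BdM}
R.~Bird and O.~de Moor, \emph{Algebra of Programming}. Prentice Hall, 1997.

\bibitem{Aczel}
P.~Aczel, ``A general Church--Rosser theorem,'' University of Manchester,
Tech.\ Rep., 1978.

\bibitem{vR}
F.~van Raamsdonk, ``Confluence and superdevelopments,'' in \emph{Proc.\ RTA},
LNCS 690, 1993.

\bibitem{MN}
R.~Mayr and T.~Nipkow, ``Higher-order rewrite systems and their confluence,''
\emph{Theor.\ Comput.\ Sci.}, vol.~192, 1998.

\bibitem{Takahashi}
M.~Takahashi, ``Parallel reductions in $\lambda$-calculus,''
\emph{Inf.\ Comput.}, vol.~118, 1995.

\bibitem{NvOS}
J.~Nagele, V.~van Oostrom, and C.~Sternagel, ``A short mechanized proof of the
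Church--Rosser theorem by the Z-property for the $\lambda\beta$-calculus in
Nominal Isabelle,'' arXiv:1609.03139, 2016.

\bibitem{NM}
J.~Niederhauser and A.~Middeldorp, ``Extending higher-order critical pairs,''
arXiv:2610.38576, 2026.

\bibitem{Gav26}
F.~Gavazzo, ``An algebraic approach to formal system metatheory,'' in
\emph{Proc.\ LICS}, LIPIcs 380, article~50, 2026.

\bibitem{FS}
P.~Freyd and A.~Scedrov, \emph{Categories, Allegories}. North-Holland, 1990.

\bibitem{Lambek}
J.~Lambek, ``A fixpoint theorem for complete categories,'' \emph{Math.\ Z.},
vol.~103, 1968.

\bibitem{EW}
S.~Eilenberg and J.~B.~Wright, ``Automata in general algebras,''
\emph{Inf.\ Control}, vol.~11, 1967.

\end{thebibliography}

\end{document}
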